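\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,bbm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hil}{\mathcal H}
\newcommand{\id}{\mathbbm 1}
\newcommand{\fii}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Optimal error of joint measurements through broadcasting]{The optimal error of joint measurements through quantum broadcasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

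\begin{abstract}
A broadcasting channel followed by two local sharp measurements is known to generate every joint observable dominated by the product of the local observables. We extend this result to arbitrary local observables, discrete or continuous, by determining the unavoidable error in the diamond distance. To each observable we attach a sharpness function on its value space, and we prove that this function is multiplicative under tensor products. The local sharpness functions give the exact optimal error for every sharp target, the exact worst-case error over all dominated targets, and two-sided bounds for every target. We also prove a dichotomy for jointly measurable sharp observables. Either broadcasting measures them jointly without error, or the errors of the two margins add up to at least one, whatever local observables are used. In the second case it is optimal to hand the system to one party at random. This answers, for uniform approximation, a question of Haapasalo on the joint measurement of a continuous sharp observable with itself.
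\end{abstract}

\maketitle

\section{Introduction}

Two quantum observables need not have a joint measurement, and an unknown quantum state cannot be copied. These two limitations meet in a simple measurement scheme, where a channel distributes the input system between two parties and each party then measures a fixed local observable \cite{Heinosaari2016}. The pair of outcomes defines an observable of the input system. It is natural to ask which observables arise in this way and how closely the others can be approached.

Haapasalo \cite[Theorem 1]{Haapasalo2022} showed that local sharp observables $\ms P$ and $\ms Q$ generate every target that is absolutely continuous w.r.t.\ $\ms P\otimes\ms Q$. Building on \cite{KaLuLu2015}, he also showed that the joint measurement of a continuous sharp observable with itself cannot be generated, and asked whether it can be approximated with vanishing error. The conditions given in \cite{Haapasalo2022} for fuzzy local observables concern exact generation in finite dimensions.

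The scheme is a pre-processing of a product observable, so the theory of clean observables \cite{Clean2005} is relevant. Pellonp\"a\"a \cite[Theorem 3]{Pellonpaa2011} proved that a sharp observable can be pre-processed into any observable it dominates, and the observables sharing this property were characterized in \cite{HaPe2017}. Farenick, Floricel, and Plosker \cite{FaFlPl2013} characterized approximate pre-processing, in the point-ultraweak sense, for observables whose range spans a finite-dimensional space. For finitely many outcomes in finite dimensions, pre-processing underlies a resource theory of sharpness \cite{BuKoMi2024,BaJoNh2026}. Recently, Jokinen {\it et al.}\ \cite{Jokinen2026} studied broadcasting of observables in infinite dimensions, together with approximations that involve finitely many effects at a time. To our knowledge, the optimal error for continuous observables, uniformly over input states and outcome sets, has not been determined before.

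We will attach to any observable $\ms M$ a function $s_{\ms M}$ from its value space to $[0,1]$, which equals $1$ when $\ms M$ is sharp. Denoting by $\Delta$ the least error over all broadcasting channels, we prove for arbitrary local observables $\ms M$ and $\ms N$ that
$$
\max_{\ms G\ll\ms M\otimes\ms N}\Delta(\ms G\,|\,\ms M\otimes\ms N)=1-(\essinf s_{\ms M})(\essinf s_{\ms N}).
$$
We also find the exact error for each individual target, dominated or not, when either the target or the local observables are sharp. In the discrete case, $s_{\ms M}$ just lists the norms of the effects. In the continuous case, these norms do not determine it: every non-zero effect of the canonical phase observable has norm $1$, and yet its sharpness function vanishes. Finally, we strengthen the no-go result of \cite{Haapasalo2022} to a tight trade-off between the errors of the two margins.

Section \ref{sec:prel} fixes the notation and the error measure. In Section \ref{sec:sharp}, we define the sharpness function and prove its multiplicativity. The main theorem is proven in Section \ref{sec:main} and the trade-off in Section \ref{sec:dich}. In Section \ref{sec:ex}, we evaluate the sharpness function for several families of observables.

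\section{Preliminaries and basic definitions}\label{sec:prel}

All Hilbert spaces are complex and separable. We write $\mc L(\hil)$, $\mc T(\hil)$, and $\mc S(\hil)$ for the bounded operators, the trace class, and the states on $\hil$. A channel is a completely positive trace-preserving map $\Phi:\mc T(\hil)\to\mc T(\mc K)$. Its dual has the Stinespring form $\Phi^*(R)=J^*(R\otimes\id_{\mc E})J$ with an isometry $J:\hil\to\mc K\otimes\mc E$.

Observables are normalized positive-operator-valued measures (POVMs), and sharp observables are projection-valued measures (PVMs). Let $\ms F:\mc C\to\mc L(\mc K)$ be a POVM on a measurable space $(Z,\mc C)$. We set $\ms F(g):=\int g\,d\ms F$ for bounded measurable $g$, and we write $\ms G\ll\ms F$ if $\ms F(C)=0$ implies $\ms G(C)=0$. A {\it control measure} of $\ms F$ is a $\sigma$-finite measure $\lambda$ with the same null sets as $\ms F$, e.g.,\ $\tr{\sigma\ms F(\cdot)}$ with a faithful state $\sigma$. We assume throughout that $L^2_\lambda$ is separable. This is automatic if $\mc C$ is countably generated or $\ms F$ is a PVM, and it is inherited by tensor products and by dominated POVMs. The setting of \cite[Theorem 1]{Haapasalo2022} is thus covered.

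We use $\chi_C$ both for the characteristic function of $C$ and for the corresponding projection in $L^2_\lambda$, whose range we denote by $L^2_\lambda(C)$. The {\it canonical PVM} of $L^2_\lambda(C)$ is $B\mapsto\chi_{B\cap C}$. By \cite{HyPeYl2007} (see also \cite[Theorem 1]{Pellonpaa2011}), there are a Hilbert space $\mc M$ and an isometry $V:\mc K\to L^2_\lambda\otimes\mc M$ such that
\begin{equation}\label{eq:dil}
\ms F(C)=V^*(\chi_C\otimes\id_{\mc M})V,\qquad C\in\mc C.
\end{equation}
We do not require this Na\u{\i}mark dilation to be minimal. The same representation, with a contraction in place of $V$, exists for any subnormalized positive operator measure dominated by $\lambda$. A change of control measure is implemented by a unitary intertwining the projections $\chi_C$, so we may use probability measures in the proofs.

From now on, $\ms M:\mc A\to\mc L(\mc K_1)$ and $\ms N:\mc B\to\mc L(\mc K_2)$ are POVMs on $(X,\mc A)$ and $(Y,\mc B)$ with control measures $\mu$ and $\nu$. The POVM $\ms M\otimes\ms N$ on $\mc A\otimes\mc B$ has the control measure $\mu\times\nu$, and the tensor product of dilations of $\ms M$ and $\ms N$ is a dilation for it. Following \cite{Haapasalo2022}, a POVM $\ms G:\mc A\otimes\mc B\to\mc L(\hil)$ is {\it generated through broadcasting from $\ms M$ and $\ms N$} if $\ms G=\Phi^*\circ(\ms M\otimes\ms N)$ for a channel $\Phi:\mc T(\hil)\to\mc T(\mc K_1\otimes\mc K_2)$. The margins of $\ms G$ are denoted by $\ms G^{(1)}$ and $\ms G^{(2)}$.

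For POVMs $\ms F$ and $\ms G$ on $(Z,\mc C)$, the Lebesgue decomposition of a control measure of $\ms G$ provides $S\in\mc C$ such that $\ms F(S)=0$ and $\ms G(\,\cdot\setminus S)\ll\ms F$. We call $S$ a {\it singular set of $\ms G$ w.r.t.\ $\ms F$}. It is unique up to $\ms G$-null sets, and $\ms G\ll\ms F$ exactly when $\ms G(S)=0$.

\begin{definition}
A {\it test} is a measurable function $H$ from $Z$ to the $n\times n$ matrices, for some $n$, such that $0\leq H(z)\leq\id$ for all $z$. For POVMs $\ms R,\ms G:\mc C\to\mc L(\hil)$, we set $\ms R(H):=\sum_{i,j}\ms R(H_{ij})\otimes|i\>\<j|$ and
$$
d(\ms R,\ms G):=\sup_H\|\ms R(H)-\ms G(H)\|,
$$
where $H$ runs over all tests. The {\it optimal error of generating $\ms G$ from $\ms F$} is
$$
\Delta(\ms G\,|\,\ms F):=\inf_\Phi d(\Phi^*\circ\ms F,\ms G),
$$
where $\Phi$ runs over all channels from $\mc T(\hil)$ to $\mc T(\mc K)$.
\end{definition}

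The metric $d$ takes values in $[0,1]$ and is half of the diamond-norm distance of the two measurements. Operationally, the input may be entangled with a reference system, on which the effect $H(z)$ is tested once the outcome $z$ is known. Clearly $d(\ms R,\ms G)\geq\|\ms R(C)-\ms G(C)\|$ for all $C$. Since a common pre-processing cannot increase $d$, composing channels gives
\begin{equation}\label{eq:triangle}
\Delta(\ms G'\,|\,\ms F)\leq\Delta(\ms G'\,|\,\ms G)+\Delta(\ms G\,|\,\ms F).
\end{equation}
We also note that, for a measurable $h:Z\to[0,1]$,
\begin{equation}\label{eq:dom}
\ms R(C)\geq\ms G(h\chi_C)\ \text{ for all }C\in\mc C\quad\Rightarrow\quad d(\ms R,\ms G)\leq\|\ms G(1-h)\|.
\end{equation}
Indeed, positive operator measures are completely positive, so that $\ms G(H)-\ms R(H)\leq\ms G\big((1-h)H\big)\leq\ms G(1-h)\otimes\id$ for every test $H$. Replacing $H$ by $\id-H$ bounds the opposite difference.

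\section{The sharpness function of a POVM}\label{sec:sharp}

Let us fix a POVM $\ms F$ with a dilation \eqref{eq:dil}. For $f\in L^2_\lambda$, define $T_f\in\mc L(\mc M)$ through
$$
\<e|T_fe\>=\|V^*(f\otimes e)\|^2,\qquad e\in\mc M.
$$
This operator records how much of the vector $f\otimes e$ lies in the physical subspace $V\mc K$. For unit vectors $f$ and $f'$, we have $0\leq T_f\leq\id$ and $\|T_f-T_{f'}\|\leq2\|f-f'\|$.

\begin{definition}
For a non-null $C\in\mc C$, let $\mf T_{\ms F}(C)$ be the weak$^*$-closed convex hull of $\{T_f\,|\,f\in L^2_\lambda(C),\ \|f\|=1\}$, and set
$$
a_{\ms F}(C):=\min\{\|T\|\,|\,T\in\mf T_{\ms F}(C)\}.
$$
The {\it sharpness function} $s_{\ms F}:Z\to[0,1]$ is the supremum in $L^\infty_\lambda$ of the functions $a_{\ms F}(C)\chi_C$, where $C$ runs over the non-null sets.
\end{definition}

The minimum exists because $\mf T_{\ms F}(C)$ is weak$^*$-compact and the norm is weak$^*$ lower semicontinuous. We will see in Remark \ref{rem:indep} that $s_{\ms F}$ does not depend on the dilation. The number $a_{\ms F}(C)$ can only grow when $C$ shrinks, and this has two consequences.
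\begin{itemize}
\item[(S1)] We have $s_{\ms F}\leq t$ a.e.\ on $C$ if and only if $a_{\ms F}(C')\leq t$ for all non-null $C'\subseteq C$.
\item[(S2)] For any $\delta>0$, there are countably many disjoint non-null sets $C_k$, covering $Z$ up to a null set, such that $a_{\ms F}(C_k)\geq s_{\ms F}-\delta$ a.e.\ on $C_k$.
\end{itemize}
The `only if' part of (S1) is immediate. For the `if' part, note that $a_{\ms F}(C')\leq a_{\ms F}(C'\cap C)$ whenever $C'\cap C$ is non-null. For (S2), write $s_{\ms F}$ as the pointwise supremum of a countable subfamily $a_{\ms F}(C'_k)\chi_{C'_k}$, with $Z$ among the sets $C'_k$. Put $z$ into $C_k$ if $k$ is the first index such that $z\in C'_k$ and $a_{\ms F}(C'_k)>s_{\ms F}(z)-\delta$, and discard the null pieces.

There is also a dual formula for $a_{\ms F}$. For $\sigma\in\mc S(\mc M)$, let $\Theta^\sigma:={\rm tr}_{\mc M}[(\id\otimes\sigma)VV^*]\in\mc L(L^2_\lambda)$, so that $\<f|\Theta^\sigma f\>=\tr{\sigma T_f}$. The function $\tr{\sigma T}$ is affine and continuous in each variable, and $\mf T_{\ms F}(C)$ is compact and convex. The minimax theorem \cite{Sion1958} therefore yields
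\begin{equation}\label{eq:dual}
a_{\ms F}(C)=\sup_{\sigma\in\mc S(\mc M)}\ \inf\big\{\<f|\Theta^\sigma f\>\,\big|\,f\in L^2_\lambda(C),\ \|f\|=1\big\}.
\end{equation}

The next result will let us express the broadcasting error in terms of the two local observables separately, although the channel may entangle its outputs. The main difficulty is that a non-null subset of $X\times Y$ need not contain any non-null rectangle.

\begin{proposition}\label{prop:mult}
With the product dilation for $\ms M\otimes\ms N$, we have $s_{\ms M\otimes\ms N}(x,y)=s_{\ms M}(x)s_{\ms N}(y)$ for $(\mu\times\nu)$-a.a.\ $(x,y)$.
\end{proposition}

\begin{proof}
In the product dilation, $T_{f\otimes g}=T_f\otimes T_g$ and $\Theta^{\sigma_1\otimes\sigma_2}=\Theta^{\sigma_1}\otimes\Theta^{\sigma_2}$. The latter identity and Equation \eqref{eq:dual} give $a_{\ms M\otimes\ms N}(A\times B)\geq a_{\ms M}(A)a_{\ms N}(B)$. Applying (S2) to $\ms M$ and to $\ms N$, we obtain $s_{\ms M\otimes\ms N}(x,y)\geq s_{\ms M}(x)s_{\ms N}(y)$ a.e.

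For the converse, fix rational numbers $a,b\geq0$ and a non-null set $C\subseteq\{s_{\ms M}\leq a\}\times\{s_{\ms N}\leq b\}$. By (S1), it is enough to prove that $a_{\ms M\otimes\ms N}(C)\leq ab$.

We first look for a section of $C$ to which many other sections are close. Write $C^y:=\{x\,|\,(x,y)\in C\}$. By Fubini's theorem, $B_0:=\{y\,|\,\mu(C^y)>0\}$ is non-null. The pseudometric $(y,y')\mapsto\mu(C^y\triangle C^{y'})$ on $B_0$ has measurable balls, and it is separable because $L^2_\mu$ is. If each point of $B_0$ were the centre of a $\nu$-null open ball, countably many of these balls would cover $B_0$, which is impossible. Hence, there is $y_0\in B_0$ such that, with $A:=C^{y_0}$, the set
$$
B_\delta:=\{y\in B_0\,|\,\mu(C^y\triangle A)<\delta\}
$$
is non-null for every $\delta>0$.

Since $A\subseteq\{s_{\ms M}\leq a\}$, (S1) provides $T_1\in\mf T_{\ms M}(A)$ with $\|T_1\|\leq a$. Likewise, the compact sets $\{T\in\mf T_{\ms N}(B_\delta)\,|\,\|T\|\leq b\}$ are non-empty. They decrease as $\delta\downarrow0$, so they have a common element $T_2$. We claim that $T_1\otimes T_2\in\mf T:=\mf T_{\ms M\otimes\ms N}(C)$.

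Fix a unit vector $f\in L^2_\mu(A)$ and let $\omega(\delta):=\sup\{\|\chi_{A'}f\|\,|\,\mu(A')<\delta\}$, so that $\omega(\delta)\to0$ as $\delta\to0$. For every unit vector $g\in L^2_\nu(B_\delta)$,
$$
\|(1-\chi_C)(f\otimes g)\|^2=\int_{B_\delta}|g(y)|^2\,\|\chi_{A\setminus C^y}f\|^2\,d\nu(y)\leq\omega(\delta)^2.
$$
When $\omega(\delta)<1$, the vector $f\otimes g$ is thus within $2\omega(\delta)$ of a unit vector of $L^2_{\mu\times\nu}(C)$. Consequently,
$$
T_f\otimes T_g\in\mf T+\{R\,|\,\|R\|\leq4\omega(\delta)\}.
$$
The set on the right is convex, weak$^*$-compact, and independent of $g$, so it also contains $T_f\otimes T_2$. Letting $\delta\to0$ gives $T_f\otimes T_2\in\mf T$. Taking convex combinations and weak$^*$ limits in the first factor proves the claim. Therefore, $a_{\ms M\otimes\ms N}(C)\leq\|T_1\otimes T_2\|\leq ab$.
\end{proof}

\section{The optimal error for arbitrary local POVMs}\label{sec:main}

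Our main result says that the product of the local sharpness functions is the fraction of the target that broadcasting can always reproduce at a given outcome, and that this fraction cannot be improved.

\begin{theorem}\label{theor:main}
Let $\ms M:\mc A\to\mc L(\mc K_1)$, $\ms N:\mc B\to\mc L(\mc K_2)$, and $\ms G:\mc A\otimes\mc B\to\mc L(\hil)$ be POVMs, and let $S$ be a singular set of $\ms G$ w.r.t.\ $\ms M\otimes\ms N$. Define $s(x,y):=s_{\ms M}(x)s_{\ms N}(y)$ outside $S$ and $s:=0$ on $S$.
\begin{itemize}
\item[(a)] With the essential supremum taken w.r.t.\ $\ms G$,
$$
\max\big\{\|\ms G(S)\|,\ \esssup(s_{\ms G}-s)\big\}\leq\Delta(\ms G\,|\,\ms M\otimes\ms N)\leq\|\ms G(1-s)\|.
$$
\item[(b)] If $\ms G$ is a PVM, then $\Delta(\ms G\,|\,\ms M\otimes\ms N)=\|\ms G(1-s)\|$.
\item[(c)] If $s_{\ms M}=1$ and $s_{\ms N}=1$ a.e., in particular if $\ms M$ and $\ms N$ are PVMs, then $\Delta(\ms G\,|\,\ms M\otimes\ms N)=\|\ms G(S)\|$.
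\item[(d)] As $\ms G$ runs over the dominated POVMs in all Hilbert spaces,
$$
\max_{\ms G\ll\ms M\otimes\ms N}\Delta(\ms G\,|\,\ms M\otimes\ms N)=1-(\essinf s_{\ms M})(\essinf s_{\ms N}).
$$
\end{itemize}
\end{theorem}

Before proving this, we need two auxiliary results. The first one turns a good approximation of a PVM into an exact intertwiner. It is a form of the distance formula of Arveson \cite{Arveson1975} (see also \cite{Christensen1977}), and it is close in spirit to the continuity theorem for Stinespring dilations \cite{KrScWe2008}. We give the standard duality argument since we need the exact constant.

\begin{lemma}\label{lemma:int}
Let $\ms P:\mc C\to\mc L(\hil)$ and $\ms E:\mc C\to\mc L(\mc N)$ be PVMs, $W:\hil\to\mc N$ be an isometry, and $\ms R:=W^*\ms E(\cdot)W$. There is a bounded $D:\hil\to\mc N$ such that $D\ms P(C)=\ms E(C)D$ for all $C\in\mc C$ and $\|W-D\|^2\leq d(\ms R,\ms P)$.
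\end{lemma}

\begin{proof}
The intertwiners $D$ form a weak$^*$-closed space $\mf J$. Hence, the distance from $W$ to $\mf J$ is attained, and it equals the supremum of $|\omega(W)|$ over the normal functionals $\omega$ of norm at most $1$ that vanish on $\mf J$. Such a functional can be written as $\omega(R)=\<\eta|(R\otimes\id)\xi\>$ with $\xi\in\hil\otimes\ell^2$ and $\eta\in\mc N\otimes\ell^2$ of norm at most $1$.

Let $\mf M$ be the von Neumann algebra on $\hil\oplus\mc N$ generated by the projections $\ms P(C)\oplus\ms E(C)$, and let $p$ be the projection onto the closure of $(\mf M'\otimes\id)(\xi\oplus0)$. Then $p$ commutes with $\mf M'\otimes\id$, so its matrix entries w.r.t.\ $\ell^2$ belong to $\mf M$. In particular, $p=p_1\oplus p_2$ is block diagonal, and $p_1\xi=\xi$. The lower left block of any element of $\mf M'$ lies in $\mf J$. Thus $0\oplus\eta$ is orthogonal to the range of $p$, i.e.,\ $p_2\eta=0$. It follows that
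\begin{equation}\label{eq:omega}
|\omega(W)|^2\leq\|(\id-p_2)(W\otimes\id)\xi\|^2=\big\<\xi\big|\big(p_1-(W^*\otimes\id)p_2(W\otimes\id)\big)\xi\big\>.
\end{equation}
The compressions of $p$ to the first $n$ coordinates of $\ell^2$ converge strongly to $p$. By Kaplansky's density theorem, each of them is a strong limit of operators $\ms P(H)\oplus\ms E(H)$, where $H$ is an $n\times n$ test. With such an operator in place of $p$, the last expression in \eqref{eq:omega} is $\<\xi|(\ms P(H)-\ms R(H))\xi\>\leq d(\ms R,\ms P)$. Passing to the limits proves the claim.
\end{proof}

The second auxiliary result solves the corresponding problem for a single POVM.

\begin{proposition}\label{prop:single}
Let $\ms F:\mc C\to\mc L(\mc K)$ and $\ms G:\mc C\to\mc L(\hil)$ be POVMs, $S$ be a singular set of $\ms G$ w.r.t.\ $\ms F$, and $s:=\chi_{Z\setminus S}\,s_{\ms F}$, where $s_{\ms F}$ is computed in any dilation \eqref{eq:dil}. Then $\Delta(\ms G\,|\,\ms F)\leq\|\ms G(1-s)\|$, with equality if $\ms G$ is a PVM.
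\end{proposition}

\begin{proof}
We begin by extracting a sharp component from $\ms F$ on a single set. Let $C$ be non-null and $0<t<a_{\ms F}(C)$. By Equation \eqref{eq:dual}, there is a state $\sigma$ such that $\chi_C\Theta^\sigma\chi_C\geq t\chi_C$. Pick a purification $c\in\mc M\otimes\ell^2$ of $\sigma$ and define $K:\mc K\otimes\ell^2\to L^2_\lambda(C)$ through $K^*f=(V^*\otimes\id)(f\otimes c)$. Then $\|K^*f\|^2=\<f|\Theta^\sigma f\>$, so that $KK^*\geq t\id$. Moreover, for all $B\in\mc C$,
$$
K^*\chi_BK=(V^*\otimes\id)(\chi_{B\cap C}\otimes|c\>\<c|)(V\otimes\id)\leq\ms F(B)\otimes\id.
$$
Let $J:=\sqrt t\,K^*(KK^*)^{-1}$, extended by zero to all of $L^2_\lambda$. Since $KJ=\sqrt t\,\chi_C$, we have
\begin{equation}\label{eq:J}
J^*J\leq\chi_C,\qquad J^*\big(\ms F(B)\otimes\id\big)J\geq t\chi_{B\cap C},\qquad B\in\mc C.
\end{equation}

Next, we assemble these operators into a channel. Given $\delta>0$, take the sets $C_k$ of (S2) and put $t_k:=a_{\ms F}(C_k)-\delta$. Keep only the indices with $t_k>0$, and let $J_k$ satisfy \eqref{eq:J} for $C_k$ and $t_k$. As $\ms G(\,\cdot\setminus S)\ll\lambda$, there is a contraction $U:\hil\to L^2_\lambda\otimes\mc M'$ such that $\ms G(B\setminus S)=U^*(\chi_B\otimes\id)U$. The map
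$$
\Gamma(R):=\sum_kU^*\big(J_k^*(R\otimes\id)J_k\otimes\id_{\mc M'}\big)U,\qquad R\in\mc L(\mc K),
$$
is normal and completely positive, and $\Gamma(\id)\leq\id$ because the sets $C_k$ are disjoint. For any $\tau\in\mc S(\mc K)$, the formula $\Phi^*(R):=\Gamma(R)+\tr{\tau R}\big(\id-\Gamma(\id)\big)$ thus defines a channel. By \eqref{eq:J},
\begin{equation}\label{eq:achieve}
\Phi^*\big(\ms F(B)\big)\geq\ms G(h\chi_B),\qquad h:=\sum_kt_k\chi_{C_k\setminus S}.
\end{equation}
Since $h\geq s-2\delta$ holds $\ms G$-a.e., the upper bound follows from \eqref{eq:dom} as $\delta\to0$.

Let now $\ms G$ be a PVM, and let $\Phi$ be any channel with $\eps:=d(\Phi^*\circ\ms F,\ms G)<1$. It remains to show that $s\geq1-\eps$ holds $\ms G$-a.e. Let $J_\Phi:\hil\to\mc K\otimes\mc E$ be a Stinespring isometry of $\Phi$. Set $\tilde V:=V\otimes\id_{\mc E}$, $W:=\tilde VJ_\Phi$, and $\ms E(C):=\chi_C\otimes\id_{\mc M\otimes\mc E}$. Lemma \ref{lemma:int} gives an operator $D$ with $D\ms G(C)=\ms E(C)D$ and $\|W-D\|\leq\sqrt\eps<1$. This operator is injective, so $\ms G\ll\ms E$ and $\ms G(S)=0$. Expanding the inequality $\|(W-D)\fii\|^2\leq\eps\|\fii\|^2$, we find
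$$
2\,{\rm Re}\<D\fii|W\fii\>\geq(1-\eps)\|\fii\|^2+\|D\fii\|^2\geq2\sqrt{1-\eps}\,\|\fii\|\,\|D\fii\|.
$$
As $\<D\fii|W\fii\>=\<\tilde V^*D\fii|J_\Phi\fii\>$, this implies
\begin{equation}\label{eq:range}
\|\tilde V^*\zeta\|\geq\sqrt{1-\eps}\,\|\zeta\|,\qquad\zeta\in\mc D:=\overline{D\hil}.
\end{equation}
We view the elements of $\mc D$ as $(\mc M\otimes\mc E)$-valued functions on $Z$. By the intertwining relation, $\mc D$ is invariant under multiplication by bounded measurable functions.

Suppose that, for some $t<1-\eps$, the set $C_0:=\{s_{\ms F}\leq t\}$ has $\ms G(C_0)\neq0$. Applying $D$ to a non-zero vector in the range of $\ms G(C_0)$, we obtain a non-zero $\zeta\in\mc D$ that vanishes outside $C_0$. Put $\eta(z):=\zeta(z)/\|\zeta(z)\|$ where $\zeta(z)\neq0$, and fix $\delta>0$ with $\sqrt{1-\eps}-\delta>\sqrt t$. Since $\mc M\otimes\mc E$ is separable, there are a unit vector $c$ and a non-null set $C\subseteq C_0$ on which $\zeta(z)\neq0$ and $\|\eta(z)-c\|\leq\delta$. For $f\in L^2_\lambda(C)$, the function $f\eta$ is an $L^2$-limit of functions $g\zeta$ with bounded $g$, so it belongs to $\mc D$. Let $\sigma$ be the reduced state of $c$ on $\mc M$. From \eqref{eq:range} and $\|f\otimes c-f\eta\|\leq\delta\|f\|$, we get
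$$
\<f|\Theta^\sigma f\>^{1/2}=\|\tilde V^*(f\otimes c)\|\geq\big(\sqrt{1-\eps}-\delta\big)\|f\|.
$$
By Equation \eqref{eq:dual}, $a_{\ms F}(C)>t$, which contradicts (S1). Hence $\|\ms G(1-s)\|\leq\eps$.
\end{proof}

\begin{remark}\label{rem:indep}
If $\ms G$ is the canonical PVM of $L^2_\lambda(C)$, Proposition \ref{prop:single} reads $\essinf_Cs_{\ms F}=1-\Delta(\ms G\,|\,\ms F)$. These numbers determine $s_{\ms F}$, which is therefore independent of the dilation.

If $\ms F$ is a PVM, a separating vector for its range gives an isometry $J:L^2_\lambda\to\mc K$ with $\ms F(B)J=J\chi_B$. Then \eqref{eq:J} holds with $C=Z$ and $t=1$. With this single operator, the above construction gives $\Phi^*\circ\ms F\geq\ms G$, and hence $\Phi^*\circ\ms F=\ms G$, whenever $\ms G\ll\ms F$. We thus recover \cite[Theorem 3]{Pellonpaa2011} for sharp observables and \cite[Theorem 1]{Haapasalo2022}, and we see that $s_{\ms F}=1$ for every PVM.
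\end{remark}

\begin{proof}[Proof of Theorem \ref{theor:main}]
Propositions \ref{prop:mult} and \ref{prop:single} give (b) and the upper bound in (a). Every POVM $\Phi^*\circ(\ms M\otimes\ms N)$ vanishes on $S$, so the error is at least $\|\ms G(S)\|$. Under the assumption of (c), $1-s=\chi_S$ holds $\ms G$-a.e., and these two bounds coincide.

For the remaining lower bound, let $\alpha>\beta$ be such that $C:=\{s_{\ms G}\geq\alpha\}\cap\{s\leq\beta\}$ has $\ms G(C)\neq0$. Let $\gamma$ be a control measure of $\ms G$ and $\ms G'$ be the canonical PVM of $L^2_\gamma(C)$. Since $\ms G'\ll\ms G$, the set $S$ is also a singular set of $\ms G'$ w.r.t.\ $\ms M\otimes\ms N$. Part (b), Inequality \eqref{eq:triangle}, and Proposition \ref{prop:single} give
$$
1-\beta\leq\Delta(\ms G'\,|\,\ms M\otimes\ms N)\leq1-\alpha+\Delta(\ms G\,|\,\ms M\otimes\ms N).
$$
Taking the supremum of $\alpha-\beta$ completes (a). Finally, `$\leq$' in (d) follows from (a), and, by (b), equality is attained at the canonical PVM of $L^2_{\mu\times\nu}$.
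\end{proof}

Let us note two consequences. First, if $\ms G$ can be generated exactly, then $s_{\ms G}(x,y)\leq s_{\ms M}(x)s_{\ms N}(y)$ for $\ms G$-a.a.\ $(x,y)$. Second, by \eqref{eq:achieve}, the error can be given the form of admixed noise: for any dominated $\ms G$ and any $0\leq t<(\essinf s_{\ms M})(\essinf s_{\ms N})$, some POVM $t\ms G+(1-t)\ms G'$ is generated exactly. By iterating Proposition \ref{prop:mult}, the theorem also extends to any finite number of outputs.

\begin{remark}\label{rem:exact}
Vanishing error should be distinguished from exact generation. For sharp targets, the latter is settled by a bipartite version of the characterization of pre-processing clean observables in \cite{HaPe2017}. Let $\mc K_1^\sharp:=\bigcap_{A\in\mc A}\ker\big(\ms M(A)-\ms M(A)^2\big)$. In terms of a dilation of $\ms M$, this space consists of those $\fii$ for which $(\chi_A\otimes\id)V\fii\in V\mc K_1$ for all $A$. It is therefore invariant under $\ms M$, and $\ms M$ restricts to a PVM $\ms M^\sharp$ on it. Define $\mc K_2^\sharp$ and $\ms N^\sharp$ similarly. A PVM $\ms G$ can be generated exactly from $\ms M$ and $\ms N$ if and only if $\ms G\ll\ms M^\sharp\otimes\ms N^\sharp$.

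Sufficiency follows from Remark \ref{rem:indep}. For necessity, let $J$ be a Stinespring isometry of the broadcasting channel. Then
$$
J^*\big(\ms M(A)^2\otimes\id\big)J\geq\ms G^{(1)}(A)^2=\ms G^{(1)}(A)=J^*\big(\ms M(A)\otimes\id\big)J,
$$
so the positive operator $\big(\ms M(A)-\ms M(A)^2\big)\otimes\id$ vanishes on the range of $J$. The same holds for $\ms N$. Hence this range lies in $\mc K_1^\sharp\otimes\mc K_2^\sharp\otimes\mc E$, which gives the claim.
\end{remark}

\section{A dichotomy for jointly measurable PVMs}\label{sec:dich}

Let $\ms P:\mc A\to\mc L(\hil)$ and $\ms Q:\mc B\to\mc L(\hil)$ be jointly measurable PVMs. They commute, and their unique joint observable is the PVM $\ms G$ with $\ms G(A\times B)=\ms P(A)\ms Q(B)$. By Theorem \ref{theor:main}(c), $\Delta(\ms G\,|\,\ms P\otimes\ms Q)$ is either $0$ or $1$. However, a useful joint measurement only needs good margins, and these could conceivably be accurate even when the generated POVM is far from $\ms G$. We now show that this does not happen, for any choice of local observables. Given $\ms M$, $\ms N$, and a channel $\Phi$, we write
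$$
\ms R:=\Phi^*\circ(\ms M\otimes\ms N),\qquad\eps_1:=d(\ms R^{(1)},\ms P),\qquad\eps_2:=d(\ms R^{(2)},\ms Q).
$$

\begin{theorem}\label{theor:dich}
Let $\ms P$, $\ms Q$, and $\ms G$ be as above.
\begin{itemize}
\item[(a)] If $\ms G\ll\ms P\otimes\ms Q$, there is no trade-off: for all $\ms M$, $\ms N$, and $\delta>0$, some channel has $\eps_1\leq\Delta(\ms P\,|\,\ms M)+\delta$ and $\eps_2\leq\Delta(\ms Q\,|\,\ms N)+\delta$. For $\ms M=\ms P$ and $\ms N=\ms Q$, one can have $\eps_1=\eps_2=0$.
\item[(b)] Otherwise, for all $\ms M$, $\ms N$, and $\Phi$,
$$
\eps_1+\eps_2\geq1.
$$
Every pair of non-negative errors with $\eps_1+\eps_2=1$ is attained with $\ms M=\ms P$ and $\ms N=\ms Q$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (a), Remark \ref{rem:indep} gives a channel $\Phi_0$ with $\Phi_0^*\circ(\ms P\otimes\ms Q)=\ms G$. Take $\Phi:=(\Psi_1\otimes\Psi_2)\circ\Phi_0$, where $\Psi_1$ and $\Psi_2$ are optimal up to $\delta$ for $\Delta(\ms P\,|\,\ms M)$ and $\Delta(\ms Q\,|\,\ms N)$. The claim follows because pre-processing does not increase $d$.

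In case (b), we first check that $\ms G$ is not dominated by $\mu\times\nu$ either. Let $\gamma$ be a control probability measure of $\ms G$. Its margins $\gamma_1$ and $\gamma_2$ control $\ms P$ and $\ms Q$. If $\gamma\ll\mu\times\nu$, then $\gamma_1$ and $\gamma_2$ have densities $h_1$ and $h_2$ w.r.t.\ $\mu$ and $\nu$, and $\gamma$ is concentrated on $\{h_1>0\}\times\{h_2>0\}$. On this set, $\mu\times\nu$ is equivalent to $\gamma_1\times\gamma_2$, so that $\ms G\ll\ms P\otimes\ms Q$, contrary to the assumption. Thus there are a $(\mu\times\nu)$-null set $S$ and a unit vector $\psi$ with $\ms G(S)\psi=\psi$.

As in the proof of Proposition \ref{prop:single}, write $\ms R=W^*\ms E(\cdot)W$ with an isometry $W$ and a PVM $\ms E\ll\mu\times\nu$. An operator $D$ that intertwines both $\ms P$ with $\ms E^{(1)}$ and $\ms Q$ with $\ms E^{(2)}$ satisfies $D\ms G(C)=\ms E(C)D$ for all rectangles $C$, and hence for all $C\in\mc A\otimes\mc B$. For any such operator,
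\begin{equation}\label{eq:kill}
D\psi=D\ms G(S)\psi=\ms E(S)D\psi=0.
\end{equation}

Suppose that $\eps_1+\eps_2<1$. The angles $\alpha_i:=\arcsin\sqrt{\eps_i}$ then satisfy $\alpha_1+\alpha_2<\pi/2$. Lemma \ref{lemma:int} provides an operator $D_1$ intertwining $\ms P$ with $\ms E^{(1)}$ and an operator $D_2$ intertwining $\ms Q$ with $\ms E^{(2)}$, such that $\|W-D_i\|\leq\sin\alpha_i$.

The Abelian group of measurable functions $v:Y\to\{\pm1\}$ acts on operators through $D\mapsto\ms E^{(2)}(v)D\ms Q(v)$. By the Markov--Kakutani theorem, the weak$^*$-closed convex hull of the orbit of $D_1$ contains a fixed point, which intertwines $\ms Q$ with $\ms E^{(2)}$. Like every element of this hull, it also intertwines $\ms P$ with $\ms E^{(1)}$, since $\ms P$ commutes with $\ms Q$ and $\ms E^{(1)}$ with $\ms E^{(2)}$. By \eqref{eq:kill}, the fixed point annihilates $\psi$. A convex set of vectors has the same weak and norm closures. Hence, for any $\delta>0$, there are functions $v_1,\ldots,v_n$ and a probability vector $(p_k)_{k=1}^n$ such that
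$$
\Big\|\sum_kp_k\ms E^{(2)}(v_k)D_1\ms Q(v_k)\psi\Big\|\leq\delta.
$$

Define the vectors
$$
w:=\bigoplus_k\sqrt{p_k}\,W\ms Q(v_k)\psi,\qquad u_i:=\bigoplus_k\sqrt{p_k}\,D_i\ms Q(v_k)\psi,\qquad i=1,\,2.
$$
Using $D_2\ms Q(v_k)=\ms E^{(2)}(v_k)D_2$ and $\|D_2\|\leq2$, we obtain
$$
|\<u_1|u_2\>|=\Big|\Big\<\sum_kp_k\ms E^{(2)}(v_k)D_1\ms Q(v_k)\psi\,\Big|\,D_2\psi\Big\>\Big|\leq2\delta.
$$
On the other hand, $\|w\|=1$ and $\|w-u_i\|\leq\sin\alpha_i$. Thus $\|u_i\|\geq1-\sin\alpha_i$, and the angle between $w$ and $u_i$, measured with the real part of the inner product, is at most $\alpha_i$. The triangle inequality for angles gives
$$
{\rm Re}\<u_1|u_2\>\geq(1-\sin\alpha_1)(1-\sin\alpha_2)\cos(\alpha_1+\alpha_2)>0.
$$
This bound does not depend on $\delta$, and we reach a contradiction for small $\delta$.

For tightness, let $\ms M=\ms P$, $\ms N=\ms Q$, and $\Phi(\rho)=t\,\rho\otimes\tau+(1-t)\,\tau\otimes\rho$ with a fixed state $\tau$ and $t\in[0,1]$. By \eqref{eq:dom}, $\eps_1\leq1-t$ and $\eps_2\leq t$, and the inequality just proven forces equality in both.
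\end{proof}

Case (b) applies whenever $\ms P=\ms Q$ is a PVM on $\R$ that is not purely atomic. Indeed, the diagonal with the atoms removed is then null for $\ms Q\otimes\ms Q$ but not for $\ms G$. In particular, two parties who both want the position of a particle through broadcasting can do no better, in the metric $d$, than to toss a coin for the particle.

\begin{remark}\label{rem:noref}
The obstruction persists without reference systems. In case (b), put
$$
\sin^2\beta_1:=\sup_A\|\ms R^{(1)}(A)-\ms P(A)\|,\qquad\sin^2\beta_2:=\sup_B\|\ms R^{(2)}(B)-\ms Q(B)\|,
$$
where $\beta_i\in[0,\pi/2]$. For a measurable $u:X\to\{\pm1\}$ and a unit vector $\fii$, we have ${\rm Re}\<W\fii|\ms E^{(1)}(u)W\ms P(u)\fii\>={\rm Re}\<\fii|\ms R^{(1)}(u)\ms P(u)\fii\>\geq\cos2\beta_1$, and similarly for the second margin. Each vector $\ms E^{(1)}(u)\ms E^{(2)}(v)W\ms Q(v)\ms P(u)\psi$ therefore makes an angle of at most $2\beta_1+2\beta_2$ with $W\psi$. By the fixed point argument above, now applied to $W$ and the pairs $(u,v)$, the closed convex hull of these unit vectors contains $0$. Hence $\beta_1+\beta_2\geq\pi/4$, and one of the margins has an error of at least $\sin^2(\pi/8)>0.14$ already in its outcome probabilities.

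Uniformity over the outcome sets, in contrast, is essential. One may measure position with a finite resolution and prepare two states localized in the interval found; compare \cite[Remark 1]{Haapasalo2022} and \cite{Jokinen2026}. As the intervals shrink, the outcome distributions converge weakly to those of the joint measurement of position with itself.
\end{remark}

\section{Examples of sharpness functions}\label{sec:ex}

To apply Theorem \ref{theor:main}, one only needs the sharpness functions of the local observables. A general upper bound comes from
\begin{equation}\label{eq:norm}
\|T_f\|=\|V^*(|f\>\<f|\otimes\id)V\|\leq\|\ms M(A)\|,\qquad f\in L^2_\mu(A),\quad\|f\|=1.
\end{equation}
By (S1), it implies that $s_{\ms M}\leq\|\ms M(A)\|$ a.e.\ on $A$.

\subsection{Discrete observables and smeared position}

Let $\ms M=(M_x)_x$ and $\ms N=(N_y)_y$ be discrete with non-zero effects. For $A=\{x\}$, there is equality in \eqref{eq:norm}, so $s_{\ms M}(x)=\|M_x\|$. The worst-case error is $1-\inf_x\|M_x\|\,\inf_y\|N_y\|$.

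Let next $\ms Q$ be the canonical PVM of $L^2(\R)$ and $\ms M(A):=\int\kappa(A-q)\,d\ms Q(q)$ for a probability measure $\kappa$. The Lebesgue measure controls $\ms M$. We claim that $s_{\ms M}$ is the constant $m:=\max_y\kappa(\{y\})$. For an interval $A$, we have $\|\ms M(A)\|\leq\sup_q\kappa(A-q)$, which tends to $m$ with the length of $A$ tending to zero. Thus $s_{\ms M}\leq m$. If $\kappa(\{y\})=m$, then $\ms M(A)\geq m\ms Q(A-y)$ for all $A$. After a translation, \eqref{eq:dom} gives $\Delta(\ms Q\,|\,\ms M)\leq1-m$, so $s_{\ms M}\geq m$ by Proposition \ref{prop:single}. In particular, Gaussian noise of any width in a local position measurement makes the error maximal for every sharp target.

\subsection{Position under a restriction on momentum}

Let $\Lambda\subseteq\R$ be a Borel set of positive measure, and let $\ms M_\Lambda$ be the compression of $\ms Q$ to the functions whose Fourier transforms vanish outside $\Lambda$. This subspace is translation invariant, so the Lebesgue measure $|\cdot|$ controls $\ms M_\Lambda$. Its sharpness turns out to be the lower Beurling density of $\Lambda$. The lower estimate below is an elementary relative of the Logvinenko--Sereda theorem \cite{HaJo1994}.

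\begin{proposition}\label{prop:density}
Let $\varrho_L:=\inf_{b\in\R}L^{-1}|\Lambda\cap[b,b+L]|$. Then $s_{\ms M_\Lambda}=\lim_{L\to\infty}\varrho_L$ a.e.
\end{proposition}

\begin{proof}
We use the inclusion map as the dilation. Then $\mc M=\C$, $T_f=\int_\Lambda|\hat f(p)|^2\,dp$, and $a_{\ms M_\Lambda}(A)$ is the infimum of $T_f$ over the unit vectors $f\in L^2(A)$. For such a vector, put $f_k(x):=e^{ikx}f(x)$ and $h:=|\hat f|^2$. We have $T_{f_k}=\int_\Lambda h(p-k)\,dp$, whence
\begin{equation}\label{eq:average}
\frac1L\int_b^{b+L}T_{f_k}\,dk=\int_\R\frac{|\Lambda\cap[b+p,b+p+L]|}{L}\,h(p)\,dp.
\end{equation}
The right-hand side exceeds $L^{-1}|\Lambda\cap[b,b+L]|$ by at most $\int\min\{1,|p|/L\}h(p)\,dp$, which is independent of $b$ and vanishes as $L\to\infty$. Since each $f_k$ is a unit vector of $L^2(A)$, we get $a_{\ms M_\Lambda}(A)\leq\liminf_{L\to\infty}\varrho_L$ for every non-null $A$.

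Let now $A$ be an interval of length $\ell$. Translating $f$ does not change $h$, so we may centre $A$ at the origin. Then $\|h'\|_1\leq2\|\hat f\|\,\|\hat f'\|=2\|xf\|\leq\ell$, so that $|T_{f_k}-T_f|\leq\ell|k|$. Equation \eqref{eq:average} with $b=0$ gives $T_f\geq\varrho_L-\ell L$. Covering $\R$ by such intervals and letting $\ell\to0$, we obtain $s_{\ms M_\Lambda}\geq\sup_L\varrho_L$. The two bounds show that the limit exists and equals $s_{\ms M_\Lambda}$.
\end{proof}

This family exhibits three further features of the continuous case.

First, sharpness is not determined by the norms of the effects. For $t\in[0,1]$, let $\Lambda=[0,\infty)\cup\bigcup_{n\in\Z}[n,n+t]$. Then $s_{\ms M_\Lambda}=t$. However, $T_{f_k}\to1$ as $k\to\infty$, so every non-zero effect has norm $1$ by \eqref{eq:norm}. The canonical phase observable, i.e.,\ the compression of the canonical PVM of the circle to the Hardy space, behaves like the case $t=0$, because $T_{f_k}$ tends to $1$ and to $0$ as the integer $k$ tends to $+\infty$ and to $-\infty$. Pellonp\"a\"a \cite{Pellonpaa2011} showed that its pre-processings approximate any dominated POVM on finitely many basis vectors. Proposition \ref{prop:single} shows that the uniform error is nevertheless $1$ for every sharp target.

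Second, vanishing error does not require any sharp part. For $\Lambda=\R\setminus[0,1]$, we have $s_{\ms M_\Lambda}=1$. The space $\mc K_1^\sharp$ of Remark \ref{rem:exact} is invariant under $\ms Q$, and hence under all momentum shifts, so it is $\{0\}$. Two copies of $\ms M_\Lambda$ thus generate every Lebesgue-dominated POVM on $\R^2$, including every covariant phase space POVM, with arbitrarily small error. Yet they generate no PVM exactly.

Third, combining observables in other ways than by tensor products can create sharpness. Both $\ms M_{[0,\infty)}$ and $\ms M_{(-\infty,0]}$ have sharpness $0$. For their direct sum, dilated in $L^2(\R)\otimes\C^2$, each set $\mf T(A)$ consists of the matrices ${\rm diag}(r,1-r)$ with $r\in[0,1]$, so the sharpness is $1/2$. Proposition \ref{prop:mult} excludes any such activation between the two outputs of a broadcasting channel.

\section{Conclusions}

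We have extended the generation of joint observables through broadcasting from local PVMs to arbitrary local POVMs. The product of the two local sharpness functions gives the exact optimal error for every sharp target and the exact worst-case error over dominated targets. For sharp local observables, the optimal error of any target is the norm of its singular part. For jointly measurable PVMs, broadcasting is either perfect or no better than a random assignment of the system. In particular, the joint measurement of a continuous PVM with itself cannot be approximated uniformly, even at the level of its margins.

Some questions remain open. When the target and the local observables are all fuzzy, we have in general only bounded the error of the individual target from both sides. Moreover, our exact lower bounds use entangled reference systems, and we do not know whether the constant in Remark \ref{rem:noref} is optimal. It would also be interesting to determine the optimal error when a joint classical post-processing of the two outcomes is allowed, as in the protocol of \cite{Haapasalo2022}.

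\end{document}
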